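\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\app}{\mathrm{app}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{A short proof of the alternative between a Prandtl layer and its sublayer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a theorem of Grenier and Nguyen, if the profile of a Prandtl layer is unstable for the Euler equations, then either this layer or its viscous sublayer, of thickness $\nu^{3/4}$, is nonlinearly unstable in $L^\infty$. We give a proof that needs no inductive expansion. It consists of one bootstrap estimate for a flow that slips along the wall, followed by one explicit boundary corrector.
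\end{abstract}

\section{Introduction}

We study, for small viscosity $\nu$, the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad \nabla\cdot u=0,\qquad u_{|y=0}=0,
\end{equation}
on $\Omega=\TT\times\RR_+$ or $\TT^2\times\RR_+$, with $\TT=\RR/2\pi\ZZ$. All the flows below are planar. They also solve the three-dimensional problem, where they are unique by weak-strong uniqueness, so we use two-dimensional notation throughout.

Prandtl's theory describes solutions of \eqref{NS} by an Euler flow and a boundary layer of thickness $\sqrt\nu$. It is justified for analytic data \cite{SC} and for vorticity initially supported away from the wall \cite{Mae}. In Sobolev regularity, Grenier \cite{Gre} obtained instabilities of size $\nu^{1/4}$. Beyond that size a thinner layer obstructs the energy method, and Grenier and Nguyen \cite{GN} showed that one of the two layers must suffer an instability of order one. This is the result we reprove. They later reached order one for the Prandtl layer itself, for analytic profiles and with a source of size $\nu^N$ \cite{GN2}. For smooth profiles, Bian and Grenier \cite{BG} reach $\nu^\theta$ for every $\theta>0$, again with a source. Neither of these later results contains the theorem of \cite{GN}.

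The Prandtl layer under study is the exact solution $U_s=U_s(t,y/\sqrt\nu)e_1$ of \eqref{NS} with $f=0$. Its profile solves the Dirichlet heat equation with initial value $U$.

\bigskip
\noindent{\bf Hypothesis on the profile.}
\medskip

\noindent The function $U$ is smooth with bounded derivatives, vanishes at $0$, and has a finite limit at infinity. In particular $U''\to0$. It is spectrally unstable: there are $\alpha>0$, $\lambda$ with $\gamma:=\Re\lambda>0$, and $\psi\not\equiv0$ such that
\begin{equation}\label{Ray}
(\lambda+i\alpha U)(\psi''-\alpha^2\psi)=i\alpha U''\psi,\qquad \psi(0)=\psi(\infty)=0 .
\end{equation}
As in \cite{GN}, we work with a fastest mode. We only need that no mode with wave number in $\alpha\ZZ$ grows faster, which can always be arranged (Lemma \ref{lem}).

\medskip

Let $v_c$ be this growing solution of the linearized Euler equations, written in the variables $(t,x,y)/\sqrt\nu$ and given the initial amplitude $\nu^m$. For it to be periodic, $\nu$ is restricted to the values with $\alpha/\sqrt\nu\in\mathbb N$. The mode slips along the wall. Let $v_b$ be the decaying Stokes flow with the same time dependence that equals $-v_c$ on the wall. The sublayer is
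$$v_S^1=v_c+v_b .$$
It vanishes at $y=0$, and matches the wall value of $v_c$ for $\nu^{3/4}\ll y\ll\nu^{1/2}$. Formulas are given in Section \ref{sec-sub}.

\begin{theorem}\label{main}
Under the above hypothesis, at least one of {\rm(I)} and {\rm(II)} holds. Each assertion is meant along a sequence $\nu\to0$, with constants independent of $\nu$ and with times $T^\nu\to0$.
\begin{itemize}
\item[\rm(I)] The Prandtl layer is unstable. For all $s,N$ there are $\sigma_0>0$ and solutions $u^\nu$ of \eqref{NS} with $f=0$ such that
$$\|u^\nu(0)-U_s(0)\|_{H^s}\le\nu^N,\qquad \|u^\nu(T^\nu)-U_s(T^\nu)\|_{L^\infty}\ge\sigma_0 .$$
\item[\rm(II)] The sublayer is unstable, in both of the following senses.

{\rm(a)} There are $\sigma_0>0$ and a source $f^\nu$, arbitrarily small in $L^1(\RR_+;L^\infty)$ and exponentially localized at the scale $\nu^{3/4}$, such that the solution of \eqref{NS} with initial value $v_S^1(0)$ satisfies
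$$\|u^\nu(T^\nu)-v_S^1(T^\nu)\|_{L^\infty}\ge\sigma_0 .$$

{\rm(b)} For every large $m$ and every $\eta>0$ there are $\sigma_0,\beta_0\in(0,1)$ and a solution $u^\app$ of \eqref{NS} with a source $f^\nu$ such that
$$\int_0^\infty\big\|e^{\beta_0y/\nu^{3/4}}f^\nu\big\|_{L^\infty}dt+\sup_{t\le T^\nu}\|u^\app-U_s-v_S^1\|_{L^\infty}\le\eta\sigma_0,$$
while the solution $u^\nu$ with the same initial value and no source satisfies
$$\|u^\nu(T^\nu)-u^\app(T^\nu)\|_{L^\infty}\ge\sigma_0 .$$
\end{itemize}
\end{theorem}

Theorem 1.1 of \cite{GN}, as printed, is the alternative between (I) and (IIa). We will see that (IIa) always holds, even with $f^\nu=0$, because nothing feeds the growth of $v_S^1$ once the shear is removed. The same is true with $v_b$ in place of $v_S^1$ (the symbol $v_S^1$ is used in both senses in \cite{GN}). The dynamical content lies in (IIb), where the sublayer is carried by the Prandtl layer and the source is arbitrarily small compared with its effect. This is the form in which the alternative is argued in \cite[Section 3]{GN}, and most of the present paper is devoted to it.

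In \cite{GN}, the flow $u^\app$ is assembled from an inviscid expansion of arbitrary order, a large scale corrector, and a second expansion in the sublayer, with the aim of a residual of arbitrarily high order in the amplitude. The theorem only needs a residual that is small relative to the amplitude, and this lets us drop both expansions. We solve the equations exactly with a slip condition, and show that the solution follows the linear mode. We then remove the slip with the Stokes layer, cut off at a large fixed multiple of $\nu^{3/4}$.

The scaling, the use of a slip condition for the outer flow, and the final triangle inequality come from \cite{GN}; see also \cite{Pad} for instabilities under slip conditions. The control of a high norm by the growth of a low one is the bootstrap method of Guo and Strauss \cite{GS,BGS,GHS}. Cutting off a stream function near the wall is Kato's device \cite{Kato}.

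\section{Construction of the forced flow}

\subsection{Rescaling}

We divide $t,x,y$ by $\sqrt\nu$ and keep their names. The $L^\infty$ norm of the velocity and the $L^1_tL^\infty$ norm of the source are unchanged. The new viscosity, the sublayer thickness, the sublayer variable and the heat operator are
$$\eps=\nu^{1/2},\qquad \delta=\nu^{1/4},\qquad z=y/\delta,\qquad \cH=\partial_t-\eps\Delta .$$
We work on $D=(\RR/\frac{2\pi}\alpha\ZZ)\times\RR_+$, with $\nabla^\perp=(\partial_y,-\partial_x)$ and $\curl v=\partial_yv_1-\partial_xv_2$.

Fix $m\ge1$, then a small $\sigma>0$, and then take $\nu$ small. Constants $C$ may depend on $U$, the mode and $m$, but not on $\sigma$ or $\nu$. Set
$$a(t)=\nu^me^{\gamma t},\qquad A(t)=a(t)+\delta,\qquad \kappa=\frac{\gamma}{8m},$$
and define $T$ by $a(T)=\sigma$. Then $T\le C\log\nu^{-1}$ and $e^{\kappa T}\le\nu^{-1/8}$. Hence, for small $\nu$,
\begin{equation}\label{small}
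\eps(1+T)^2e^{\kappa T}\le\delta,\qquad \eps(1+T)\le\delta^{3/2},\qquad \delta(1+T)\le\sigma .
\end{equation}
In particular $A\le2\sigma$ on $[0,T]$, and $\int_0^TA\,dt\le C\sigma$.

\subsection{The linear problem}

Equation \eqref{Ray} has the form $\psi''=h\psi$, where $h$ has bounded derivatives and tends to $\alpha^2$. So $\psi$ and its derivatives decay exponentially, $\psi''(0)=0$, and $\psi'(0)\neq0$. We normalize $\alpha\|\psi\|_{L^\infty}=1$ and put
$$v_c=\nu^m\Re\,\nabla^\perp\big(e^{\lambda t+i\alpha x}\psi(y)\big).$$
Divergence free fields on $D$ that are tangent to the wall obey the elliptic estimate
\begin{equation}\label{divcurl}
\|v\|_{H^{k+1}}\le C_k\big(\|v\|_{L^2}+\|\curl v\|_{H^k}\big).
\end{equation}
The Leray projection $\PP$ onto such fields is therefore bounded on each $H^k$. The linearized Euler operator is $Lv=-\PP(U\partial_xv+v_2U'e_1)$, and $\partial_tv_c=Lv_c$.

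\begin{lemma}\label{lem}
Among the growing modes on $D$ there is a fastest one. If $\gamma$ is its growth rate, then $\|e^{tL}v\|_{H^1}\le Ce^{(\gamma+\kappa)t}\|v\|_{H^1}$ for $t\ge0$.
\end{lemma}

\begin{proof}
We use the following textbook fact \cite[IV.2.11--2.12]{EN}. Suppose that $G$ generates a unitary group, $\mathcal K$ is compact and $c>0$. Then the spectrum of $G+\mathcal K$ in $\{\Re\ge c\}$ consists of finitely many eigenvalues, and if there are none, $\|e^{t(G+\mathcal K)}\|\le Ce^{ct}$.

The operator $L$ vanishes on fields independent of $x$, and preserves those with zero average in $x$. The curl identifies the latter, normed by $H^1$, with the $L^2$ functions of zero average in $x$. It turns $L$ into $-U\partial_x+U''\partial_x\Delta^{-1}$, where $\Delta$ is the Dirichlet Laplacian. The first term generates a unitary group. The second is compact, since $\partial_x\Delta^{-1}$ maps into $H^1$ and $U''\to0$. Finally, the Fourier components of an eigenfunction solve Rayleigh's equation \eqref{Ray}, with their own wave numbers.
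\end{proof}

\subsection{The outer flow}

Extend $U$ to $\RR$ with bounded derivatives, and let $\bar U=e^{\eps t\partial_y^2}U$ be its heat evolution on the whole line. Using $\bar U$ instead of $U_s$ avoids compatibility conditions at $t=y=0$. We have
\begin{equation}\label{shear}
\|\bar U-U\|_{W^{k,\infty}}\le C_k\eps t,\qquad \|U_s-Ue_1\|_{L^\infty}\le C\eps t,
\end{equation}
the second bound by the maximum principle.

Let $u_L=\bar Ue_1+v$ solve the unforced Navier-Stokes equations with $v(0)=v_c(0)$ and with the slip conditions $v_2=\omega=0$ on the wall, where $\omega=\curl v$. Thus
\begin{equation}\label{vel}
\begin{gathered}
\partial_tv=Lv+\eps\Delta v+Q,\\
Q=-\PP\big(v\cdot\nabla v+(\bar U-U)\partial_xv+v_2\,\partial_y(\bar U-U)e_1\big),
\end{gathered}
\end{equation}
and
\begin{equation}\label{vort}
\partial_t\omega+u_L\cdot\nabla\omega+v_2\,\partial_y^2\bar U=\eps\Delta\omega .
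\end{equation}
The initial value satisfies the slip conditions, since $\psi(0)=\psi''(0)=0$. Standard parabolic theory gives a local solution which is continuous in $H^3$, is smooth for $t>0$, and persists while its $H^3$ norm is bounded.

\begin{proposition}\label{outer}
If $\sigma$ is small, $u_L$ exists on $[0,T]$. On this interval $r=u_L-Ue_1-v_c$ satisfies $r(0)=0$ and
\begin{equation}\label{r}
\|r\|_{W^{1,\infty}}+\|\cH r\|_{L^\infty}\le CA^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Assume that $\|v\|_{H^3}\le Ka$ on an interval $[0,t_1]\subset[0,T]$, where $K\ge1$ will be fixed below and $2K^2\sigma\le1$. Until then, constants do not depend on $K$. By \eqref{shear},
$$\|Q\|_{H^2}+\eps\|\Delta v\|_{H^1}\le CK^2a\,\big(a+\eps(1+t)\big).$$
The difference $w=v-v_c$ solves $\partial_tw=Lw+\eps\Delta v+Q$ with $w(0)=0$. Lemma \ref{lem}, the inequality $\kappa<\gamma$, and \eqref{small} give
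\begin{equation}\label{low}
\|w(t)\|_{H^1}\le CK^2\int_0^te^{(\gamma+\kappa)(t-\tau)}a(\tau)\big(a(\tau)+\eps(1+\tau)\big)\,d\tau\le CK^2aA .
\end{equation}
As $K^2A\le1$, it follows that $\|v\|_{H^1}\le Ca$.

Next, \eqref{vort} shows that $\partial_y^2\omega=0$ on the wall. So for $\partial=\partial_x^i\partial_y^j$ with $1\le i+j\le2$, one of $\partial\omega$ and $\partial_y\partial\omega$ vanishes there. Apply $\partial$ to \eqref{vort} and test against $\partial\omega$. Transport by $u_L$ contributes nothing and viscosity has the good sign, whence
$$\frac d{dt}\|\partial\omega\|_{L^2}\le C\sum_{l<j}\|\partial_x^{i+1}\partial_y^l\omega\|_{L^2}+C\|v\|_{H^{i+j}}+C\|v\|_{H^3}^2 .$$
The three terms come from the commutator with $\bar U\partial_x$, from $v_2\partial_y^2\bar U$, and from the commutator with $v\cdot\nabla$. For the last one we used $H^2\subset L^\infty$ and $H^1\subset L^4$. It is at most $CK^2a^2\le Ca$.

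This system is triangular. Take
$$\partial=\partial_x,\quad\partial_y,\quad\partial_x^2,\quad\partial_x\partial_y,\quad\partial_y^2$$
in that order. At each step the right side is $O(a)$, by the previous steps and \eqref{divcurl}. Since $\int_0^ta\le a(t)/\gamma$, we get $\|\partial\omega\|_{L^2}\le Ca$. Therefore $\|v\|_{H^3}\le C_1a$ on $[0,t_1]$, with $C_1\ge1$ independent of $K$ and so large that this bound holds at $t=0$. Choose $K=2C_1$. By continuity, the solution and all the above bounds extend to $[0,T]$.

Now each of
$$w,\qquad \nabla w,\qquad \cH w=Lw+Q+\eps\Delta v_c$$
is $O(aA)$ in $L^2$, by \eqref{low}, and is $O(a)$ in $H^2$. Agmon's inequality $\|\phi\|_{L^\infty}^2\le C\|\phi\|_{L^2}\|\phi\|_{H^2}$ shows that each is $O(aA^{1/2})$ in $L^\infty$. Finally $r=w+(\bar U-U)e_1$ and $\cH(\bar U-U)=\eps U''$. By \eqref{shear} and \eqref{small}, the shear contributes at most $C\eps(1+T)\le C\delta^{3/2}$ to \eqref{r}.
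\end{proof}

\subsection{The Stokes layer and its truncation}\label{sec-sub}

Let $g=\nu^m\psi'(0)e^{\lambda t+i\alpha x}$, so that $v_c=(\Re g)e_1$ on the wall. Let $\mu=\sqrt{\lambda+\eps\alpha^2}$, with $\Re\mu\ge\sqrt\gamma$. For $0<\beta\le\frac12\min(1,\sqrt\gamma)$ define
$$F(z)=\frac{e^{-\mu z}-e^{-\beta z}}{\mu-\beta},\qquad B_\beta=\Re\,\nabla^\perp\big(\delta gF(z)\big)=\Re\big(gF',\,-i\alpha\delta gF\big).$$
Then $|F|+|F'|+|F''|\le Ce^{-\beta z}$ uniformly in $\beta$, and
$$F(0)=0,\qquad F'=-e^{-\mu z}-\beta F,\qquad \mu^2F-F''=-(\mu+\beta)e^{-\beta z}.$$
Consequently $B_\beta=-v_c$ on the wall, and
\begin{gather}
B_\beta=-\Re(ge^{-\mu z})\,e_1+O\big((\beta+\delta)a\big),\label{B1}\\
\cH B_\beta=-\Re\,\nabla^\perp\big(\delta(\mu+\beta)ge^{-\beta z}\big)=O\big((\beta+\delta)ae^{-\beta z}\big).\label{B2}
\end{gather}
For $\beta=\alpha\delta$ the function $ge^{-\beta z}=ge^{-\alpha y}$ is harmonic, and $\cH B_\beta$ is a gradient. Hence the Stokes flow of the introduction is $v_b=B_{\alpha\delta}$. It has a potential tail outside the sublayer. We remove this tail by choosing, from now on,
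$$\beta=\sqrt\sigma .$$

\subsection{The forced flow and its source}

The remaining slip comes from $r$. Write $r=\nabla^\perp\rho$ with $\rho=\int_0^yr_1\,dy'$, and define
$$b=B_\beta-\nabla^\perp(e^{-z}\rho),\qquad u^\app=u_L+b .$$
The field $u^\app$ is divergence free and vanishes on the wall. Since $u_L$ is an exact solution, $u^\app$ solves the no-slip Navier-Stokes equations with source
$$R=\cH b+u^\app\cdot\nabla b+b\cdot\nabla u_L .$$

\begin{proposition}\label{forced}
On $[0,T]$,
$$|R|\le C\beta A\,e^{-\beta z/2},\qquad \|u^\app-U_s-v_S^1\|_{L^\infty}\le C\sigma^{3/2}.$$
\end{proposition}

\begin{proof}
We have $\nabla^\perp(e^{-z}\rho)=e^{-z}q$ with $q=r-\delta^{-1}\rho\,e_1$. Note that
$$\cH\rho=\int_0^y\cH r_1\,dy'-\eps\,\partial_yr_1|_{y=0},$$
and that $q_2=r_2$ vanishes on the wall. Thus \eqref{r} gives
$$|q|+|\partial_xq|+\delta|\partial_yq|+\delta^{-1}|q_2|+|\cH q|\le C(1+z)A^{3/2}.$$
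Moreover $\cH(e^{-z}q)=e^{-z}(\cH q+2\delta\partial_yq-q)$. Combine these facts with the formula for $B_\beta$, with \eqref{B2}, and with $\delta\le A\le2\beta^2$. We find
$$|b|+|\partial_xb|+\delta|\partial_yb|+\delta^{-1}|b_2|\le CAe^{-\beta z},\qquad |\cH b|\le C\beta Ae^{-\beta z}.$$
Next, $u_L=Ue_1+v_c+r$, with $|U|\le Cy\le CAz$ and $u_{L,2}=0$ on the wall. Hence
$$|\partial_xu_L|\le CA,\qquad |\partial_yu_L|\le C,\qquad |u_1^\app|+\delta^{-1}|u_2^\app|\le CA(1+z).$$
It follows that
$$|u^\app\cdot\nabla b|+|b\cdot\nabla u_L|\le CA^2(1+z)e^{-\beta z}\le C\beta^{-1}A^2e^{-\beta z/2}\le C\beta Ae^{-\beta z/2}.$$
This proves the first bound. For the second, write
$$u^\app-U_s-v_S^1=(Ue_1-U_s)+r+(B_\beta-B_{\alpha\delta})-e^{-z}q .$$
Each term is $O(\sigma^{3/2})$, by \eqref{shear}, \eqref{r}, \eqref{B1} and the bound on $q$.
\end{proof}

\section{Instability of one of the layers}

\subsection{The sublayer within the Prandtl layer}

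Suppose that (I) fails for some $s$ and $N$. We prove (IIb) for any $m\ge N+s+1$ and any $\eta>0$.

In the original variables, let $T^\nu=\sqrt\nu\,T\to0$. Let $f^\nu$ be the source corresponding to $R$, extended by zero after $T^\nu$. Set $\sigma_0=\sigma/4$ and $\beta_0=\sqrt\sigma/2$. Proposition \ref{forced} and $\int_0^TA\le C\sigma$ give
$$\int_0^\infty\big\|e^{\beta_0y/\nu^{3/4}}f^\nu\big\|_{L^\infty}dt+\sup_{t\le T^\nu}\|u^\app-U_s-v_S^1\|_{L^\infty}\le C\sigma^{3/2},$$
which is at most $\eta\sigma_0$ once $\sigma$ is fixed small enough. At time $T^\nu$ the vertical component of $v_c$ has supremum $\sigma$, and that of $v_b$ is $O(\delta\sigma)$. For small $\sigma$, therefore,
\begin{equation}\label{far}
\|u^\app(T^\nu)-U_s(T^\nu)\|_{L^\infty}\ge\sigma-C\sigma^{3/2}\ge2\sigma_0 .
\end{equation}

Let $u^\nu$ be the solution of \eqref{NS} with $f=0$ and $u^\nu(0)=u^\app(0)$. It is a planar, finite energy perturbation of $U_s$, so it is global and unique. Since $r(0)=0$, the initial perturbation is $v_c(0)+B_\beta(0)$. This field is smooth and exponentially decaying, has size $\nu^m$, and loses at most a factor $C\nu^{-3/4}$ per derivative. For small $\nu$,
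$$\|u^\nu(0)-U_s(0)\|_{H^s(\Omega)}\le C_s\nu^{m-3s/4}\le\nu^N .$$
As (I) fails, $\|u^\nu(T^\nu)-U_s(T^\nu)\|_{L^\infty}<\sigma_0$ for all small $\nu$. By \eqref{far} and the triangle inequality,
$$\|u^\nu(T^\nu)-u^\app(T^\nu)\|_{L^\infty}\ge\sigma_0 ,$$
which is (IIb).

\subsection{The isolated sublayer}

It remains to prove (IIa). Here the mode need not be a fastest one, and any $m\ge0$ is allowed. We return to the rescaled variables. Let $V$ be $v_S^1$ or $v_b$, and let $u$ be the no-slip solution with initial value $V(0)$ and zero source. The energy inequality gives
$$\|u(t)\|_{L^2(D)}\le\|V(0)\|_{L^2(D)}\le Ca(0).$$
On the strip $S=\{0<y<\delta\}$, \eqref{B1} shows that
$$V_1=\Re\big(g\,(\theta-e^{-\mu z})\big)+O(\delta a),$$
with $\theta=1$ for $v_S^1$ and $\theta=0$ for $v_b$. Since $|g|=|\psi'(0)|\,a$ and $\mu\to\sqrt\lambda\ne0$, there is $c>0$ such that $\|V(t)\|_{L^2(S)}\ge c|S|^{1/2}a(t)$ for small $\nu$. Hence
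$$\|u(t)-V(t)\|_{L^\infty}\ge|S|^{-1/2}\|u(t)-V(t)\|_{L^2(S)}\ge c\,a(t)-C\delta^{-1/2}a(0).$$
At $t=\gamma^{-1}\max(m,1)\log\nu^{-1}$ we have $a(t)\ge1$ and $a(0)\le\nu\,a(t)$, so the right side is at least $c/2$ for small $\nu$. In the original variables this time is $O(\sqrt\nu\log\nu^{-1})$. Thus (IIa) holds with $f^\nu=0$, and the proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{BGS} C. Bardos, Y. Guo and W. Strauss, Stable and unstable ideal plane flows, \emph{Chinese Ann. Math. Ser. B} 23 (2002), 149--164.

\bibitem{BG} D. Bian and E. Grenier, Instability of shear layers and Prandtl's boundary layers, arXiv:2401.15679.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Graduate Texts in Mathematics 194, Springer, 2000.

\bibitem{Gre} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000), 1067--1091.

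\bibitem{GN} E. Grenier and T. T. Nguyen, Sublayer of Prandtl boundary layers, \emph{Arch. Ration. Mech. Anal.} 229 (2018), 1139--1151. Numbering refers to arXiv:1705.04672.

\bibitem{GN2} E. Grenier and T. T. Nguyen, $L^\infty$ instability of Prandtl layers, \emph{Ann. PDE} 5 (2019); arXiv:1803.11024.

\bibitem{GHS} Y. Guo, C. Hallstrom and D. Spirn, Dynamics near unstable, interfacial fluids, \emph{Comm. Math. Phys.} 270 (2007), 635--689.

\bibitem{GS} Y. Guo and W. Strauss, Instability of periodic BGK equilibria, \emph{Comm. Pure Appl. Math.} 48 (1995), 861--894.

\bibitem{Kato} T. Kato, Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, MSRI Publ. 2, Springer, 1984, 85--98.

\bibitem{Mae} Y. Maekawa, On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane, \emph{Comm. Pure Appl. Math.} 67 (2014), 1045--1128.

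\bibitem{Pad} M. Paddick, Stability and instability of Navier boundary layers, arXiv:1103.5009.

\bibitem{SC} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space, I and II, \emph{Comm. Math. Phys.} 192 (1998), 433--461 and 463--491.

\end{thebibliography}

\end{document}
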